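\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\H{\mathbb H}
\def\E{\mathbb E}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\ze{\zeta}
\def\cE{\mathcal E}
\def\cR{\mathcal R}
\def\cL{\mathcal L}

\title{The threshold exponent for the sharp Poincar\'e--Sobolev inequality in the hyperbolic spaces $\H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L^p$ inequality in $\H^n$ which carries both the sharp Poincar\'e constant and the sharp Euclidean Sobolev constant. For every $n\geq2$ we prove that it holds exactly when $p$ lies in an interval $[p_n,n)$. We show that $p_3=2$, that $5/3<p_2\leq\sqrt3$, and that $p_n-2$ has the exact order $1/(n\log n)$. Thus Nguyen's sufficient condition $p-2\geq 2/(n-1)$ is off by a logarithmic factor. The main step is a monotonicity theorem for the ratio of the hyperbolic and Euclidean best constants.
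\end{abstract}

\section{Introduction}

Let $\H^n$, $n\geq2$, be the hyperbolic space of curvature $-1$, with metric $g$ and volume element $dV$. For $1<p<n$ put $p^*=np/(n-p)$, and let $S(n,p)$ be the Aubin--Talenti constant \cite{Aubin,Talenti}, the infimum of $\|\nabla u\|_p/\|u\|_{p^*}$ on $\R^n$. We consider the inequality
\begin{equation}\label{PS}
\int_{\H^n}|\nabla_gu|_g^p\,dV-\Big(\frac{n-1}p\Big)^p\int_{\H^n}|u|^p\,dV\geq S(n,p)^p\Big(\int_{\H^n}|u|^{p^*}dV\Big)^{p/p^*},\qquad u\in W^{1,p}(\H^n).
\end{equation}

\begin{theorem}\label{main}
For every $n\geq2$ there is $p_n\in(1,n)$ such that \eqref{PS} holds for $p_n\leq p<n$ and fails for $1<p<p_n$. Moreover,
\[
\tfrac53<p_2\leq\sqrt3,\qquad p_3=2,\qquad 2<p_4\leq\tfrac{13}6,\qquad 2<p_5\leq\tfrac{11}5,\qquad 2<p_n\leq\tfrac94\quad(n\geq6),
\]
and there are absolute constants $c_1,c_2>0$ such that
\begin{equation}\label{order}
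\frac{c_1}{n\log n}\leq p_n-2\leq\frac{c_2}{n\log n},\qquad n\geq4.
\end{equation}
\end{theorem}

For $p=2$, inequality \eqref{PS} is true when $n=3$, by Benguria, Frank and Loss \cite{BFL} (see also Mancini and Sandeep \cite{MS}), and false when $n\geq4$ \cite{Hebey,TT}. Nguyen \cite{Ng} proved it for $n\geq4$ and $\frac{2n}{n-1}\leq p<n$, and asked for the best lower endpoint. Do, Ganguly, Lam and Lu \cite{DGLL} proved it for $n=3$, $2\leq p<3$ and for $n=4$, $\frac{1+\sqrt{13}}2\leq p<4$. They disproved it for $n\geq3$, $p<\min\{2,\sqrt n\}$. Sarkar \cite{Sa} lowered Nguyen's endpoint by a non-explicit amount, and extended the failure in $\H^3$ slightly past $\sqrt3$. This left a gap of exponents in every dimension $n\geq3$, and it is asked in \cite{Sa} whether \eqref{PS} can hold below its last interval of validity.

Theorem \ref{main} shows that it cannot. It also closes the gap in dimension three, locates the threshold up to a constant factor in $p_n-2$, and shows that in dimension two \eqref{PS} holds for some $p<2$. We do not obtain a closed formula for $p_n$ when $n\neq3$, nor matching constants in \eqref{order}.

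Let $S_\H(n,p)$ be the largest constant which can replace $S(n,p)$ in \eqref{PS}, and put
\[
\Xi(p)=S_\H(n,p)/S(n,p).
\]
Concentration at a point gives $\Xi\leq1$. As noted in \cite{Sa}, $\Xi$ is upper semicontinuous, being an infimum of continuous functions. Hence \eqref{PS} fails on an open set of exponents. For $n\geq4$ the threshold comes from the following result.

\begin{theorem}\label{mono}
Let $n\geq4$ and $2\leq\tilde p<p<n$. If $\Xi(p)<1$, then $\Xi(\tilde p)<\Xi(p)$.
\end{theorem}

Here is the idea of the proof. If $\Xi(p)<1$, there is a radial extremal. Differentiating its quotient in $p$ gives an entropy, which must be compared with that of the Euclidean extremal. An equation of Stein's type \cite{Stein} reduces this comparison to a pointwise bound on a Pohozaev function. We prove that bound using the fact that the extremal has Morse index at most one. Counting nodal intervals of the linearized equation in this way is familiar from uniqueness proofs such as \cite{Kwong}, and our use of Pohozaev identities follows \cite{BN,MS}. For $p<2$ we glue a bubble to a Green function, as in \cite{Schoen}. For \eqref{order} we combine a nearly conformal change of variables with a tangent line inequality, a device which \cite{DGLL} applies to a different change of variables.

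Section 2 studies the radial extremals and ends with the pointwise bound (Theorem \ref{key}). Section 3 proves Theorems \ref{main} and \ref{mono}, except for \eqref{order}, which is proved in Section 4.

\section{Radial extremal functions}

By the P\'olya--Szeg\"o principle \cite{Ba}, it suffices to test \eqref{PS} on nonnegative nonincreasing functions of the distance $t$ to a point. We omit the factor $|\mathbb S^{n-1}|$ from all radial integrals, which does not change $\Xi$, and write $S$, $S_\H$ for the resulting constants. Throughout,
\begin{gather*}
s=\sinh t,\quad C=\coth t,\quad c=C-1,\quad p'=\frac p{p-1},\quad \de=p-2,\quad\theta=p^*-p,\\
a=\frac{n-1}p,\quad\beta=\frac{n-p}p,\quad\nu=\frac{n-1}{p-1},\quad\ep=\frac{p-1}{n-p},\\
k=n\ep,\quad\la=(n-1)\ep,\quad\si=\la-1,\quad d=p-\la,\quad K=(p-1)\ep .
\end{gather*}
These constants satisfy
\begin{equation}\label{const}
K=1-d=\si-\de,\quad \nu K=\la,\quad nK=1+p\si,\quad a\theta=p'\la,\quad \si d-\de=K(2-\la).
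\end{equation}

Where a radial function $u$ is positive, put
\[
z=-\frac{u'}{au},\qquad\rho=a^pu^ps^{n-1},\qquad\text{so that}\quad\rho'=(n-1)(C-z)\rho .
\]
For compactly supported Lipschitz $u\geq0$, the left side of \eqref{PS} equals
\[
\cE(u)=\int_0^\infty\rho\,\big(|z|^p-1+p(C-z)\big)\,dt=\int_0^\infty\rho\,\big(|z|^p-1-p(z-1)+pc\big)\,dt .
\]
If $u>0$ is locally Lipschitz and $z=1+O(e^{-2t})$ at infinity, then $\rho$ is bounded. A linear cut-off on $[T,2T]$ then changes $\cE(u)$ by $O(T^{1-\min\{2,p\}})$. So for these functions too,
\begin{equation}\label{adm}
\cE(u)\geq S_\H^p\|u\|_{p^*}^p .
\end{equation}

For decreasing $u$ the Euler--Lagrange equation is
\begin{equation}\label{EL}
(s^{n-1}|u'|^{p-1})'=s^{n-1}(a^pu^{p-1}+u^{p^*-1}),\qquad u'(0)=0 .
\end{equation}
Put $\ze=z^{p-1}$, $B=a^pu^{-\theta}$, $\cR_0(z)=(p-1)z^p-p\ze+1\geq0$ and $\cR(z)=\cR_0(z)-pc\ze$. Then \eqref{EL} gives
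\begin{equation}\label{ric}
\ze'=a\big(\cR(z)+1/B\big),\qquad B'=a\theta zB,\qquad(\rho\ze)'=a\rho\,(1+1/B-z^p).
\end{equation}
Call a function $z(t)$ a \emph{lower solution} if $\ze'\geq a\cR(z)$, and an \emph{upper solution} if $\ze'\leq a\cR(z)$. We shall use the following comparison principle. If $z_1$ is a lower solution and $z_2\geq1$ is an upper solution on $[t_0,\infty)$, and both tend to $1$, then $z_1\leq z_2$. Indeed $\partial\cR/\partial\ze=p(z-C)\geq-pc$ for $z\geq1$, and $c$ is integrable at infinity, so a positive value of $\ze_1-\ze_2$ could not decay to zero.

\begin{proposition}\label{exist}
The function $\Xi$ is continuous on the set where $a\theta>2$. This set contains all $p\geq2$, and all $p>4/3$ when $n=2$. If $a\theta>2$ and $\Xi(p)<1$, then \eqref{EL} has a positive decreasing solution such that
\begin{equation}\label{ext}
\cE(u)=\|u\|_{p^*}^{p^*}=S_\H^n,\qquad z=1+O(e^{-2t}),\quad 1/B=o(e^{-2t})\quad(t\to\infty).
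\end{equation}
If also $p\geq2$, then the form
\[
Q(f)=\int_0^\infty\rho\Big(z^\de f'^2-\frac{\nu(1+\ep)}Bf^2\Big)dt
\]
cannot be negative on two compactly supported Lipschitz functions on $[0,\infty)$ whose product is zero.
\end{proposition}

\begin{proof}
Take a sequence of exponents tending to $p$ along which $\Xi\to\Xi_*<1$. Choose radii $T_j\to\infty$ so that, for the $j$-th exponent, the best constant on the ball of radius $T_j$ is within $1/j$ of $S_\H$. It is positive and, for large $j$, below the Euclidean constant. By concentration--compactness \cite{Lions} it is attained. After symmetrization and scaling we get solutions $u_j$ of \eqref{EL} with first zero $T_j$, whose masses $\int u_j^{p^*}s^{n-1}dt$ tend to $(\Xi_*S)^n$. The values $u_j(0)$ are bounded. Otherwise rescalings of $u_j$ would converge locally to the Euclidean extremal, whose mass is $S^n$.

Fix a small $\eta>0$. By \eqref{ric}, $\ze_j'$ has a positive lower bound wherever $t$ is large and $z_j\leq1-\eta$. So $z_j\geq1-\eta$ beyond a fixed radius. Hence the mass densities have a common integrable majorant, and $1/B_j=O(u_j(0)^\theta e^{-\gamma t})$ uniformly, with some $\gamma>2$.

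Now $z_j\to\infty$ at $T_j$, but $z_j$ cannot cross the level $1$ upwards where $1/B_j<pc$. Therefore $u_j(0)$ stays away from $0$, and $z_j\geq1$ beyond a fixed radius. A subsequence converges in $C^1_{\rm loc}$ to a solution $u\geq0$ with mass $(\Xi_*S)^n$. It is strictly decreasing by \eqref{EL}, hence positive, and $z\geq1$ for large $t$. We have
\begin{equation}\label{crude}
\big((1-e^{-2t})^{n-1}\ze\big)'=a(1-e^{-2t})^{n-1}\big(\cR_0(z)+1/B\big)\geq0 .
\end{equation}
If $(1-e^{-2t})^{n-1}\ze$ ever exceeded $1$, then $\cR_0(z)\geq{\rm const}\cdot\ze^{p'}$ from there on, and $\ze$ would blow up in finite time. Thus $z=1+O(e^{-2t})$.

Integrating $(\rho\ze-\rho)'$ gives $\cE(u)=\int\rho/B=\|u\|_{p^*}^{p^*}$. By \eqref{adm}, $\Xi(p)\leq\Xi_*$. This proves continuity, and the constant sequence of exponents gives \eqref{ext}.

Finally let $p\geq2$. When $\int u_j^{p^*}fs^{n-1}dt=0$, the second variation of the quotient at $u_j$ in the direction $u_jf$ is a positive multiple of the form $Q(f)$ built from $u_j$. To see this, test \eqref{EL} with $u_jf^2$. Two functions as in the statement would, for large $j$, have a linear combination contradicting the minimality of $u_j$.
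\end{proof}

We call this $u$ the extremal, and define
\[
A=z^p+\frac1{kB},\qquad D=p(C\ze-1)-\la(A-1),\qquad\Theta=D-K=pC\ze-\la A-1 .
\]
The first equation of \eqref{ric} becomes $\ze'=a(\ep A-p\ep z^p-\Theta)$. Using $C'=1-C^2$ and \eqref{const}, we obtain in turn
\begin{align}
A'&=-z(\la A+\nu\Theta)=-z\big(\la(A-1)+\nu D\big),\label{Aeq}\\
\Theta'&=p\ze-\la z-C-\big(nC-(n-1)z\big)\Theta,\label{Teq}\\
D'&=p(\ze-\la z+\si C)-\big(nC-(n-1)z\big)D.\label{Deq}
\end{align}
Also $pC\ze\to\frac{n-1}n(1+1/B(0))$ as $t\to0$, so $\Theta(0^+)=-1/n$.

\begin{lemma}\label{poho}
Let $f\in C^1(0,\infty)$ be bounded above, with $f=O(e^{-2t})$ at infinity, and let
\[
E_f=p(\ze-\la z+\si C)-\big(nC-(n-1)z\big)f-f'.
\]
Along the extremal it is impossible that $E_f\geq0$ and $E_f\not\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{Deq}, $(\rho s(D-f))'=\rho sE_f$. The function $\rho s(D-f)$ has a nonnegative lower limit at $0$ and tends to $0$ at infinity.
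\end{proof}

Put $\de_3=0$, $\de_4=\frac16$, $\de_5=\frac15$, $\de_6=\de_7=\de_8=\frac14$, and $\de_n=\frac2{n-1}$ for $n\geq9$.

\begin{proposition}\label{range}
Inequality \eqref{PS} holds for $n\geq3$ and $2+\de_n\leq p<n$.
\end{proposition}

\begin{proof}
By \cite{Ng} we may assume $n\leq8$ and $\de<\frac2{n-1}$. Suppose $\Xi(p)<1$. Put $m=\nu/2$ and $w=z-1$. For $z\geq1$,
\[
\cR_0(z)=p(p-1)\int_1^zy^\de(y-1)\,dy\geq(p-1)z^\de(z-1)^2 .
\]
Hence the function $z=1+mc$ satisfies $\cR(z)-\ze'/a\geq z^\de c^2\big((p-1)m^2-pm+p/2\big)\geq0$. By comparison, the extremal satisfies $w\leq mc$.

If $n=3$, then $\la\geq2$ and $E_0/p\geq\si c-Kw\geq(\la/2-1)c\geq0$, with $E_0>0$ near $t=0$. This contradicts Lemma \ref{poho} and recovers the result of \cite{BFL,DGLL}.

For $4\leq n\leq8$ take $f=\frac{p\si}n(1-\eta)$, where $\eta=1/(1+Nc)$ and $N$ is given below. Since $\ze-z\geq\de z\log z$,
\begin{equation}\label{Ef}
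\frac{nE_f}{p\si}\geq\Gamma z\log z-w-(n-1)\eta w+\frac{1-\eta}N\big(n+1-N+(2N-1)\eta\big),\qquad\Gamma=\frac{n\de(n-2-\de)}{1+n\de}.
\end{equation}
We have $\Gamma\leq\frac{2n}{3n-1}(n-2-\de_n)\leq4$. As $\Gamma$ is concave in $\de$, its endpoint values give the lower bounds in the table.
\[
\begin{array}{c|ccccc}
n&4&5&6&7&8\\\hline
N&2&2&2&3&4\\
\Gamma\geq&11/15&7/5&9/4&3&19/5\\
m\leq&4/3&5/3&2&12/5&14/5
\end{array}
\]
If $z\leq1$, use $\Gamma z\log z\geq-2(1-z^2)$ and drop $(2N-1)\eta$. What remains of \eqref{Ef} is affine in $\eta$. It equals $(1-z)(n-2-2z)\geq0$ at $\eta=1$, and $2z^2-z-2+\frac{n+1}N>0$ at $\eta=0$.

If $z\geq1$, replace $\Gamma$ and $m$ by the tabulated values. For $n\geq5$ use $z\log z\geq w$. The result is affine in $w$ and positive at $w=0$. At $w=mc$ it is $c$ times
\[
(\Gamma-1)m-\big((n-1)m+N-n-1\big)\eta+(2N-1)\eta^2,
\]
whose discriminant is negative in all four cases. For $n=4$ the right side of \eqref{Ef} decreases in $\eta$, and $\eta\leq\frac2{2+3w}$. With $\log z\geq\frac{2w}{2+w}$, it is at least
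\[
\frac{w\,\big[(w-1)^2(126w+141)+155-70w\big]}{30(2+w)(2+3w)^2}\geq0 .
\]
In each case Lemma \ref{poho} is contradicted.
\end{proof}

For the rest of this section let $n\geq4$, $p>2$ and $\Xi(p)<1$. Then $0<\de<\de_n\leq\min\{\frac14,\frac2{n-1}\}$, and consequently $1<\la<2$ and $0<d<1$. Put $L=\log A$ and $q=C/z$.

\begin{lemma}\label{cross}
The set $\{t:z<C\}$ is an interval $(0,t_1)$, with $0<t_1\leq\infty$.
\end{lemma}

\begin{proof}
Let $\cL f=\rho^{-1}(\rho z^\de f')'+\nu(1+\ep)f/B$ be the operator associated with $Q$. Differentiating \eqref{ric} gives $\cL z=\nu(C^2-1)\ze$. From this and \eqref{ric}, for any smooth $g$,
\begin{gather*}
\cL(sz)=s\big[\nu\big(C(1+1/B)-\ze\big)+\ze\big],\\
\cL g=z^\de g''+\nu g'\Big[(C-z)z^\de+\frac{\de}{pz}(1-z^p+1/B)\Big]+\frac{\nu(1+\ep)}Bg .
\end{gather*}
For $\kappa\in\{0,\de/2\}$ let $b=\kappa c$ and $f_\kappa=\cosh t-\kappa e^{-t}-sz=s(C-b-z)$. Since $(1+\ep)(1-\kappa)\geq1$, the terms of $\cL f_\kappa$ containing $1/B$ have a positive sum. Thus
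\begin{equation}\label{Lf}
\frac{\cL f_\kappa}{\nu s}>\frac{z^\de}\nu(C-b-z)+C(z^\de-1)+\frac{(1+b)\de}{pz}(1-z^p)+b(C-z)z^\de .
\end{equation}
We shall twice use Young's inequality $pz^2\leq2z^p+\de$.

Suppose $z\geq1$ and $f_\kappa\geq0$. Then $C\geq z+b$, so the right side of \eqref{Lf} is at least
\[
\Big[\ze-z-\frac{\de(z^p-1)}{pz}\Big]+bz^\de\Big[1-z^{-\de}+b-\frac\de p(z-z^{-1-\de})\Big].
\]
The first bracket is nonnegative by Young's inequality. If $\kappa=\de/2$, then $b\geq\frac\de2(z-1)$. With this value in place of $b$, the second bracket vanishes at $z=1$ and increases in $z$. Hence $\cL f_\kappa>0$ for both values of $\kappa$.

Suppose next that $z\leq1$ and $\kappa=\de/2$. Put
\[
\ell=\frac{z^{-\de}-1}\de,\qquad J=\frac{z^{-1-\de}-z}p-\ell,\qquad y=\ell-1+\frac z2 .
\]
Since $(1-\kappa)/\nu\geq\de/2$, the right side of \eqref{Lf} is at least $\de z^\de(c^2/2-cy+J)$. We have $\ell\leq4(z^{-1/4}-1)\leq1/(2z)$. By Young's inequality,
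\[
\frac{dJ}{d\ell}=\frac{(p-1)/z+\ze}p-1\geq\frac{z+1/z}2-1\geq y_+ .
\]
As $dy/d\ell\leq1$ and $J=y_+=0$ at $\ell=0$, we get $J\geq y_+^2/2$. So again $\cL f_\kappa>0$.

Thus the restriction of $f_{\de/2}$ to any component of $\{f_{\de/2}>0\}$ makes $Q$ negative. On an unbounded component it can be cut off, since $f_\kappa$ and $f_\kappa'$ are $O(e^{-t})$. By Proposition \ref{exist}, the only component is the one containing $0$. Outside it, $z\geq C-b>1$. A second component of the larger set $\{f_0>0\}$ would be disjoint from it, and $f_0$ would make $Q$ negative there. This is excluded for the same reason.
\end{proof}

\begin{lemma}\label{outer}
For $t\geq t_1$ we have $D\leq L/2$.
\end{lemma}

\begin{proof}
Here $q\leq1$ and $A>z^p>1$. Put
\[
x=A-1,\quad r=A/z^p,\quad v=(r-1)/d,\quad R=r^{(p-1)/d},\quad f=d\ep RL .
\]
Where $D>0$ we have $pz^p\geq pC\ze>\la A$. There $0<\la v<1$ and $R\leq(1-d/p)^{-(p-1)/d}\leq(p')^{p-1}<2.1$, and convexity gives
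\begin{equation}\label{Rb}
1+v\leq R\leq1+1.1\la v .
\end{equation}
Also $d\ep=\frac{K(1-K)}{p-1}\leq\frac1{4(p-1)}$, so $d\ep R\leq(p')^p/(4p)\leq\frac12$ there. It therefore suffices to prove $D<f$.

At infinity \eqref{ric} and \eqref{ext} give $\ze-1\sim\frac{n-1}2c$, whence $D/L\to\ep(2-\la)\frac{n-p}{n-1}<d\ep$. So $D<f$ for large $t$. It remains to show that $D'>f'$ wherever $D=f$, since this excludes a last such point.

At such a point put $Y=pA(1-q)/d\geq0$. The definition of $D$ reads
\begin{equation}\label{Y}
x=Y+v(p+\la x)+r\ep RL .
\end{equation}
From $1-1/r=1/(kAB)$ we get $R'/R=-(p-1)v(p'\la z+L')$. Combining this with \eqref{Aeq}, \eqref{Deq} and \eqref{Y} gives $A(D'-f')/(d\ep Rz)=I_1+I_2$, where
\begin{align*}
I_1&=\si x+v(p+\la x+p\si L)+\big[(r\ep+(1+\ep)d)R-1\big]L-R(\ep+kdv)L^2,\\
I_2&=Y+\Big(\frac{nd}p-1\Big)LY+\frac{pA(z^\de-1)-\si dY}{d\ep R}.
\end{align*}

We have $\ep+(1+\ep)d=1+\ep(2-\la)\geq1$, so the square bracket in $I_1$ is at least $v$. We use $\si\geq\ep$, \eqref{Rb}, and the elementary inequalities $e^L-1\geq\frac32L^2$ and $e^L+L\geq\frac94L^2$. They give
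\[
\frac{I_1}{L^2}\geq\ep(0.5-1.1\la v)+\la v\Big(2.25-2.1\,\frac{nd}{n-1}\Big).
\]
The right side is affine in $\la v$ and positive at $\la v=0$. It is nonnegative at $\la v=1$, because $\frac{nd}{n-1}\leq\min\{1,\frac43(1-\ep)\}$. Hence $I_1>0$.

For $I_2$ put $y=z^p-1$. Then $ry=x-dv$, and \eqref{Y} gives $Y\leq(1-\la v)ry$. Note that $nd-p=\frac{(n-1)(n-p^2)}{n-p}$, which is nonnegative if $n\geq5$. In that case $I_2\geq0$ follows from
\[
pA(z^\de-1)\geq\de A\log z^p\geq\de ry\geq\de Y,\qquad\si d-\de=\ep(1+\de)(d-\de)\leq d\ep .
\]
If $n=4$, then $d\leq\frac12$ and $RY\leq e^{(2d-1)v}y\leq y$. By concavity $\log z^p\geq yL/x$. Since $\si/\ep=1+\nu\de$,
\[
I_2\geq\de Y\Big[\frac{AL}{d\ep x}-\nu-\frac{3(4+\de)}{4-\de^2}L\Big]\geq\de(p-1)Y\Big[L+\frac{4L}{e^L-1}-3\Big].
\]
This is nonnegative, since $(3-L)(e^L-1)\leq3L+L^2/2-L^4/24\leq4L$.
\end{proof}

\begin{lemma}\label{inner}
If $t<t_1$, $\Theta(t)\geq\frac12$ and $\Theta'(t)=0$, then $\Theta''(t)>0$.
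\end{lemma}

\begin{proof}
Put $\Omega=1+n\Theta$, $w=pz^\de/\Omega$ and $w_1=(\la+1+\Theta)/\Omega$. Here $q>1$, and by \eqref{Teq} the condition $\Theta'=0$ means $w=q-1+w_1$. From \eqref{ric},
\[
(p-1)\frac{z'}{z^2}=q-\la-\frac1{wz^2},\qquad-\frac{q'}z=q^2-z^{-2}+q\frac{z'}{z^2}.
\]
Differentiating $\Theta'/z$ therefore gives
\[
\frac{(p-1)\Theta''}{z^2\Omega}=\big[(p-1)q^2+(q+\de w)(q-\la)\big]-z^{-2}\Big[1+2\de+\frac qw\Big].
\]
For fixed $\Theta$ the first bracket increases in $q\geq1$. So it is at least
\[
d-\de\si w_1\geq d-\de\si\,\frac{5+2\si}{n+2}=:P_1 .
\]
In the second term, $q/w\leq\max\{1,1/w_1\}$ and $z^{-2}\leq\big(\frac{\la+1+\Theta}p\big)^{-2/\de}$. As $2/\de\geq8$, the resulting bound decreases in $\Theta\geq\frac12$. Since $\la+1=p+K$, the subtracted term is at most
\[
\frac{2n+19}{10}\Big(\frac{11}9+\frac1{2n-4}\Big)^{-2/\de}=:P_2 .
\]
Now $P_1$ decreases and $P_2$ increases in $\de$. At $\de=\de_n$ we have
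\[
\begin{array}{c|cccccc}
n&4&5&6&7&8&\geq9\\\hline
P_1\geq&0.08&0.35&0.45&0.57&0.64&0.70\\
P_2\leq&0.03&0.11&0.29&0.36&0.42&0.54
\end{array}
\]
The last column uses $K=\frac{(n+1)^2}{n(n-1)(n-3)}\leq\frac{25}{108}$, $\si=\frac{3n-1}{n(n-3)}\leq\frac{13}{27}$ and $P_2\leq\frac{2n+19}{14}(\frac9{11})^{n-1}$.
\end{proof}

\begin{theorem}\label{key}
Let $n\geq4$, $p>2$ and $\Xi(p)<1$. Then the extremal satisfies $\Theta\leq\max\{\frac12,\frac12L-K\}$ on $(0,\infty)$.
\end{theorem}

\begin{proof}
For $t\geq t_1$ this is Lemma \ref{outer}. Let $t<t_1$ and $\Theta(t)>\frac12$. Since $\Theta(0^+)<0$, Lemma \ref{inner} shows that $\Theta$ is nondecreasing on $[t,t_1)$. Then $t_1<\infty$, because $\Theta\to-K$ at infinity. By \eqref{Aeq}, $L$ decreases on $[t,t_1]$. Hence $\Theta(t)\leq\Theta(t_1)\leq\frac12L(t_1)-K\leq\frac12L(t)-K$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mono}}

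We begin with the Euclidean side, for $p\geq2$. Let $U_0={\rm const}\cdot(1+r^{p'})^{-\beta}$ solve $-\Delta_pU_0=U_0^{p^*-1}$. Let $\E_0$ denote the mean for the probability measure $d\mu_0=S^{-n}U_0^{p^*}r^{n-1}dr$. The variable $X=|U_0'|^p/U_0^{p^*}$ equals $r^{p'}/k$. Its density $\pi(X)$ is proportional to $X^{n/p'-1}(1+kX)^{-n}$, and
\begin{equation}\label{kernel}
(\tau\pi)'=(1-X)\pi,\qquad\tau(X)=X(X+1/k)/\beta .
\end{equation}
Put $h_0=\E_0[X\log X]$. The Sobolev quotient of the fixed function $U_0$, as a function of the exponent, touches $S$ from above at $p$. Testing the equation with $U_0\log U_0$ gives $\E_0[(X-1)\log U_0]=-1$. Hence
\begin{equation}\label{dS}
p^2\,\partial_p\log S=h_0+p^*\,\E_0[(X-1)\log U_0]=h_0-p^* .
\end{equation}

\begin{lemma}\label{stein}
The equation $\tau G'+(1-X)G=h_0-X\log X$ has a solution on $(0,\infty)$ such that
\[
G(0^+)=h_0,\qquad0<XG'<1,\qquad G\geq\log(X+1/k)+1/\beta,\qquad\lim_{X\to\infty}(G-\log X)=1/\beta .
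\]
\end{lemma}

\begin{proof}
For $\varphi$ with $\E_0\varphi=0$, the function $G_\varphi=(\tau\pi)^{-1}\int_X^\infty\varphi\pi$ solves $\tau G_\varphi'+(1-X)G_\varphi=-\varphi$. If $\varphi$ is strictly convex, then $G_\varphi'>0$. Indeed, the function $y\mapsto\varphi(y)-G_\varphi(X)(y-1)$ has zero $\pi$-integral on both $(0,X)$ and $(X,\infty)$. So it vanishes on each side of $X$, and its value $-\tau G_\varphi'(X)$ at $y=X$ is negative.

Let $G=G_\varphi$ with $\varphi=X\log X-h_0$. Then $G'>0$. The function $G-\log X$ corresponds to the strictly concave $\varphi=\log X+X/\beta+{\rm const}$, so $XG'<1$. Both limits follow from l'H\^opital's rule.

Finally, $G-\log(X+1/k)-1/\beta$ corresponds to
\[
\varphi=X\log X+(1-X)\log(X+1/k)+\frac1\beta-h_0,\qquad\varphi''=\frac{k^{-2}-X}{X(X+1/k)^2}.
\]
This $\varphi$ is convex and then concave, and tends to $+\infty$. With $\psi$ the digamma function, $h_0+\log k=\psi(n/p'+1)-\psi(\beta)>\psi(\beta+1)-\psi(\beta)=1/\beta$. Thus $\varphi(0)<0$, and $\varphi$ changes sign once, from negative to positive. Hence $G_\varphi\geq0$.
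\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Let $u$ be the extremal for $p$. Let $\E$ denote the mean for the probability measure $S_\H^{-n}(\rho/B)\,dt$, and now put $X=Bz^p$. For $\tilde p$ near $p$, the function $u^{p/\tilde p}$ has, relative to the exponent $\tilde p$, the same $z$ as $u$. By \eqref{adm},
\[
S_\H(n,\tilde p)\leq J(\tilde p):=\frac{n-1}{\tilde p}\,\frac{\big(\int u^p(z^{\tilde p}-1+\tilde p(C-z))s^{n-1}dt\big)^{1/\tilde p}}{\big(\int u^{np/(n-\tilde p)}s^{n-1}dt\big)^{1/\tilde p-1/n}},
\]
with equality at $\tilde p=p$. Differentiating and using \eqref{ext}, we find
\[
p^2(\log J)'(p)=1-p+\E H,\qquad H=\log B+B(z^p\log z^p-z^p+1)\geq\log B .
\]
By \eqref{dS}, the derivative of $J/S$ at $p$ is positive if $\E H>H_0:=h_0-1-\theta$. To prove this, put
\[
\Phi=\big(G(X)-\log B-1-\theta\big)_+ .
\]
This function is bounded near $0$, and it vanishes for large $t$ since $G(X)-\log B\to1/\beta<\theta$. Integrating $(\rho\ze\Phi)'$ and using \eqref{ric}, we get $\E H-H_0=\E Z$, where
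\[
Z=H-H_0+(1+B-X)\Phi+a^{-1}B\ze\,\Phi' .
\]
Almost everywhere on $\{\Phi=0\}$ we have $Z\geq\log B-H_0\geq G(X)-h_0>0$.

On $\{\Phi>0\}$ we use $X+1/k=AB$, \eqref{ric} and \eqref{Aeq}, which give
\[
a^{-1}B\ze\,(\log B)'=\theta X,\qquad a^{-1}B\ze\,X'=\tau(X)-p'XB\Theta .
\]
The equation for $G$ gives $H-H_0=\theta X-\tau G'+B-(1-X)\Phi$ there. Therefore
\[
Z=B\big(1+\Phi-p'XG'(X)\,\Theta\big).
\]
By Lemma \ref{stein} and the identity $\theta-1/\beta=p'K$, we have $1+\Phi\geq\max\{1,L-p'K\}$. Since $p'\leq2$, Theorem \ref{key} shows that this is at least $p'\Theta$. As $0<XG'<1$, we get $Z\geq0$. Thus $\E H>H_0$.

We have shown that if $p>2$ and $\Xi(p)<1$, then $\Xi(\tilde p)<\Xi(p)$ for all $\tilde p<p$ close to $p$. For general $\tilde p\in[2,p)$, it follows that the continuous function $\Xi$ can attain its minimum over $[\tilde p,p]$ only at $\tilde p$.
\end{proof}

We turn to $1<p<2$ and the equation $\ze'=a\cR(z)$. Solve it backwards from $z(T)=1$ and let $T\to\infty$. Since $\cR(1)<0$, and by \eqref{crude} with $1/B=0$, we obtain a solution $z_G$ with $1\leq\ze_G\leq(1-e^{-2t})^{1-n}$. Define $\bar z(t)>1$ by
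\[
\la\bar z+d\bar z^{1-p}=pC .
\]
The left side has positive derivative in $\bar z\geq1$, so $\bar z$ decreases from $\infty$ to $1$.

When $1/B=0$ we have $D=\ze(pC-\la z)-d$, which has the sign of $\bar z-z$ for $z\geq1$. Identity \eqref{Deq} still holds. For a solution passing through a point of the curve $z=\bar z$, it gives $D'=-z\Sigma(z)$ at that point, where
\[
\Sigma(z)=p(1-z^\de)+\si d(1-z^{-p}).
\]
So $\bar z$ is a strict upper solution where $\Sigma(\bar z)>0$, and a lower solution where $\Sigma(\bar z)\leq0$. Since $-p<\de<0$,
\begin{equation}\label{Sig}
\frac{\Sigma(z)}{1-z^{-p}}\ \text{ increases strictly on $(1,\infty)$, from $K(2-\la)$ to $\la(p+1-\la)$.}
\end{equation}

\begin{lemma}\label{small}
Let $1<p<2$ and $\xi=\la z_G/p$.

(i) If $n\geq p^2$, then \eqref{PS} fails.

(ii) If $n<p^2$ and $z_G<\bar z$ somewhere, then $\xi<C$ near $0$ and \eqref{PS} fails.

(iii) If $n=2$, $p>5/3$ and $z_G\geq\bar z$ everywhere, then \eqref{PS} holds.
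\end{lemma}

\begin{proof}
Let $\gamma=1/\ep$ and $U=(\eta+t^{p'})^{-\beta}$, so that $U\uparrow t^{-\gamma}$ as $\eta\downarrow0$. Let $u=U$ on $[0,T]$ and continue it by $u'=-az_Gu$. By \eqref{ric} with $1/B=0$,
\[
\cE(u)=\int_0^T(|U'|^p-a^pU^p)s^{n-1}dt+a^{-1}\rho(T)\ze_G(T).
\]
As $\eta\to0$ the Euclidean $L^{p^*}$ norm of $U$ tends to infinity, while its part beyond $T$ stays bounded. So $S^p\|u\|_{p^*}^p\geq\int_0^\infty|U'|^pt^{n-1}dt-o(1)$. Since $|U'|\leq\gamma U/t$ and $p<2$, for small $T$ we have $|U'|^p(s^{n-1}-t^{n-1})\leq\frac12a^pU^pt^{n-1}$ on $[0,T]$. Hence
\begin{multline}\label{glue}
\limsup_{\eta\to0}\big(\cE(u)-S^p\|u\|_{p^*}^p\big)\\
\leq-\frac{a^p}2\int_0^Tt^{p-\gamma-1}dt+\gamma^{p-1}T^{-\gamma}\Big[\big(T\xi(T)\big)^{p-1}\Big(\frac{\sinh T}T\Big)^{n-1}-1\Big].
\end{multline}
If $n\geq p^2$, then $\gamma\geq p$ and the integral diverges. With \eqref{adm}, this proves (i).

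In case (ii), $\gamma<p$. By \eqref{Sig} and comparison, $z_G\geq\bar z$ wherever $\Sigma(\bar z)\leq0$. So if $z_G(t_0)<\bar z(t_0)$, then $\bar z$ is an upper solution on $(0,t_0]$. As $\cR$ is convex in $\ze$, on that interval
\[
(\bar\ze-\ze_G)'\leq(n-1)(\bar z-C)(\bar\ze-\ze_G).
\]
Now $\la t\bar z/p=1+O(t^p)$. Integrating backwards gives $\bar\ze-\ze_G\geq c_0t^{\gamma+1-p}$ with $c_0>0$. Thus $t\xi\leq1-c_0't^\gamma$ near $0$, with $c_0'>0$. So $\xi<C$ there, and the right side of \eqref{glue} is negative for small $T$.

In case (iii), suppose $\Xi(p)<1$. The extremal satisfies $z\leq z_G$ by comparison. Let $f=\ze_G(pC-\la z_G)-d$. Then $f\leq0$ and $f=O(e^{-2t})$, and by \eqref{Deq} the expression $E_f$ vanishes when $z=z_G$. Since $\de<0$ and $z_G\geq1$, we have $\ze_G-\ze\leq z_G-z$. Hence
\[
E_f=(p\la-f)(z_G-z)-p(\ze_G-\ze)\geq p\si(z_G-z).
\]
As $\si>0$, this contradicts Lemma \ref{poho}.
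\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except \eqref{order}]
Let $n\geq4$. Inequality \eqref{PS} fails for $p<2$ by Lemma \ref{small}(i), as already shown in \cite{DGLL}, and for $p=2$ by \cite{TT}. The set of failure is open, so by Theorem \ref{mono} it is an interval $(1,p_n)$ with $p_n>2$. Proposition \ref{range} gives $p_n\leq2+\de_n$.

If $p<2$ and $\la\leq2$, then $\bar z$ is a strict upper solution on $(0,\infty)$ by \eqref{Sig}. So $z_G\leq\bar z$ and $z_G\not\equiv\bar z$, and \eqref{PS} fails by Lemma \ref{small}(i) or (ii). This covers $n=3$, $p<2$, and with Proposition \ref{range} gives $p_3=2$. It also covers $n=2$, $p\leq5/3$.

Let $n=2$ and $p>5/3$, so that $d<0$. By Lemma \ref{small}, \eqref{PS} holds if and only if $z_G\geq\bar z$ everywhere. If $p\geq\sqrt3$, then $\la\geq p+1$, so $\bar z$ is a lower solution and \eqref{PS} holds. The set of validity is closed. So it remains to show that validity at $p_-\in(5/3,\sqrt3)$ implies validity at all $p_+>p_-$ close to $p_-$.

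In the variable $\xi=\la z/p$, the equation $\ze'=a\cR(z)$ reads
\[
\frac{\xi'}\xi=F(t,\xi,p):=\frac{\xi-C}{p-1}-\xi+\frac1{p(p-1)\ze},\qquad\ze=\Big(\frac{p\xi}\la\Big)^{p-1}.
\]
At fixed $\xi$ we have $\partial_p\log\ze=\log z-1/p-\la$. Therefore
\[
p(p-1)^2\ze\,\partial_pF=D-\log\ze,\qquad D=p\ze(C-\xi)-d .
\]
Let $\xi_\pm$ correspond to $z_G$ for the exponents $p_\pm$, and let $\bar\xi_p=\la\bar z/p$. Then $\xi_-\geq\bar\xi_{p_-}>C$. We claim that, wherever $\xi_+=\xi_-$, we have $D<\log\ze$ for all $p\in[p_-,p_+]$.

For small $t$ this holds because $\xi>C$ makes $D\leq-d$ and $\ze$ large. For large $t$, independently of $p_+$, we have $\xi_+\geq\bar\xi_{p_+}$ by \eqref{Sig} and comparison. There also $\bar\xi_{p_+}\geq\bar\xi_p$, since $\bar\xi_p$ is smooth in $(C,p)$ and its value $\la/p$ at $C=1$ has positive derivative. So $D\leq0<\log\ze$. On the remaining compact range of $t$, the claim follows by continuity from $p=p_-$, once $p_+$ is close to $p_-$.

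Thus $\xi_+'<\xi_-'$ at every intersection. Since $\xi_+>\xi_-$ at infinity, there is no intersection, and $\xi_+>C$ everywhere. By Lemma \ref{small}(ii) and (iii), \eqref{PS} holds at $p_+$.
\end{proof}

\section{The threshold in high dimensions}

It remains to prove \eqref{order}. We may take $n$ large and $0<\de\leq\frac2{n-1}$. All implied constants below are absolute. Put $b=1+\ep=a/\beta$ and $\gamma=\cosh t$.

Let $\kappa(t)$ be smooth, nondecreasing and equal to $1$ near $0$. Put $h=s/\kappa$ and $r=e^\ell$, where $\ell'=1/h$. To a compactly supported radial Lipschitz $u\geq0$ we attach the Euclidean function $U(r)=r^{-\beta}(hs^{n-1})^{1/p^*}u(t)$, extended by zero. It has the same $L^{p^*}$ norm as $u$. Moreover
\[
\xi:=-\frac{rU'}{\beta U}=1+h\Big(bz-C+\frac{\kappa'}{n\kappa}\Big),\qquad\beta^pU^pr^{n-p}d\ell=\rho W\,dt,\qquad W=\frac{\kappa^{p/n}}{(bs)^p}.
\]
Since $\int U^pr^{n-p}(\xi-1)\,d\ell=0$, we have $\cE(u)-\|\nabla U\|_p^p=\int\rho F(z)\,dt$, where
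\[
F(z)=|z|^p-1-W\big(|\xi|^p-p(\xi-1)\big).
\]
Let $\tilde F(z)=F(z)-F(C)-F_z(C)(z-C)$, and let $\xi_0$ be the value of $\xi$ at $z=C$. Integrating the linear term by parts gives
\begin{equation}\label{trans}
\cE(u)-\|\nabla U\|_p^p=\int_0^\infty\rho\,\big(V+\tilde F(z)\big)dt,\qquad V=F(C)+\frac1a\big(C^{p-1}-bhW(\xi_0^{p-1}-1)\big)' .
\end{equation}
Where $\kappa\equiv1$ we have $\xi_0=1+\ep\gamma$, and
\[
\frac VW=b^p(\gamma^p-s^p-1)-p\ep b^{p-1}(\gamma^\de-1)+p(p-1)\ep^2\int_1^\gamma y(1+\ep y)^\de dy-p\ep^2s^2\xi_0^\de .
\]
Note that $\gamma^p-s^p-1=(\gamma^\de-1)+s^2(\gamma^\de-s^\de)$. So, uniformly for $s\leq\sqrt n$,
\begin{equation}\label{V}
\frac VW=(1+o(1))(\gamma^p-s^p-1)-(1+o(1))\frac{s^2}{n^2},\qquad\de\log\gamma\leq\gamma^p-s^p-1=O(\de\log n).
\end{equation}

\begin{proof}[Proof of the upper bound in \eqref{order}]
Let $N=\de n\log n$, $\sinh t_0=\sqrt n$ and $x=t-t_0$. Take for $\kappa$ a fixed function of $x$, equal to $1$ for $x\leq0$ and to $e^x$ for $x\geq1$. Let $u$ be nonincreasing. By the Euclidean inequality, it suffices to show that \eqref{trans} is nonnegative when $N$ exceeds an absolute constant.

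We have $W|\xi|^p=\kappa^{p/n-p}|z-z_0|^p$, where $z_0=b^{-1}(C-\frac1h-\frac{\kappa'}{n\kappa})\in[0,C]$. On $[0,\infty)$ the function $\phi(z)=z^p-|z-z_0|^p$ lies above its tangent at $C$. Indeed, it is convex on $[z_0/2,\infty)$ and concave on $[0,z_0/2]$, and
\[
\phi(C)-C\phi'(C)\leq\phi(z_0)-z_0\phi'(z_0)=(1-p)z_0^p\leq\phi(0).
\]
Also $z^p-C^p-pC^{p-1}(z-C)\geq(z-C)^2$. Hence $\tilde F\geq(1-\kappa^{p/n-p})(z-C)^2\geq0$. With $v=\sqrt\rho$, this gives $n^2\rho\tilde F\geq v'^2$ for $x\geq1$.

For $x\leq0$ we have $\log\gamma\geq s^2\frac{\log n}{2n}$ by concavity. So $V\geq0$ there by \eqref{V}, if $N$ is large.

For $x\geq0$ we have $h\asymp\sqrt n$, the ratios $h'/h$ and $W'/W$ are bounded, and $\xi_0-1$ and $\xi_0'$ are $O(n^{-1/2})$. Thus $V=C^p-1-W+O\big((W+s^{-2})/n\big)$. Since $C^p-1\geq s^{-2}$ and $W\leq s^{-p}(1+p\kappa/n)$, we get
\[
V\geq s^{-2}\big(1-n^{-\de/2}-O(e^x/n)\big).
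\]
As $s^2\asymp ne^{2x}$, there are absolute constants $c_3,c_4>0$ such that $n^2$ times \eqref{trans} is at least
\[
\int_1^\infty v'^2dx+\int_0^\infty(c_3Ne^{-2x}-c_4e^{-x})\,v^2dx .
\]
For large $N$ the weight is at least $1$ on $[1,2]$, and it is negative only for $x>\log(c_3N/c_4)$. Since $v(x)^2\leq2\int_1^2v^2+2x\int_1^\infty v'^2$ for $x\geq1$, the sum is nonnegative for large $N$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{order}]
Take $\kappa\equiv1$ and $r=\tanh(t/2)$, so that $s=1/\sinh|\ell|$. Fix a large $N$, let $n$ be large in terms of $N$, and put $\ell_1=N/\sqrt n$. Rescale the solution $U_0$ of Section 3 so that $X=e^{p'(\ell+2\ell_1)}$. Let $\chi(\ell)$ be the trapezoidal cut-off supported in $[-3\ell_1,-\ell_1]$ and equal to $1$ on the middle half. Let $u$ correspond to $U=\chi U_0$.

By \eqref{kernel}, the variance of $X$ is $\E_0\tau=O(1/n)$. Chebyshev's inequality gives $\mu_0(\chi\neq1)=O(N^{-2})$. On the support of $\chi$ we have $\sqrt n/(4N)\leq s\leq\sqrt n$, and both $X$ and $r|U_0'|/(\beta U_0)$ are $1+o(1)$. Hence
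\[
\rho W\,dt=(1+o(1))S^n\chi^p\,d\mu_0,\qquad\chi^p(1+|\xi|)^2=O(1).
\]
Expand $|\chi\nabla U_0+U_0\nabla\chi|^p$ to second order, test the equation of $U_0$ with $\chi^pU_0$, and apply H\"older's inequality. This gives
\[
\|\nabla U\|_p^p\leq S^n\E_0[\chi^p]+O\Big(\frac{S^n\mu_0(\chi\neq1)}{\beta^2\ell_1^2}\Big)\leq S^p\|u\|_{p^*}^p+O\Big(\frac{S^n}{nN^4}\Big).
\]
Next, $\tilde F/W$ is the first-order Taylor remainder at $\xi_0$ of $|\xi+\gamma-1|^p-|\xi|^p$. The second derivative of this function is at most $p(p-1)\big(\gamma^\de-1+\de\log_+\frac1{|\xi|}\big)$. So $\tilde F/W\leq O(\de\log n)(1+|\xi|)^2$. Now \eqref{trans} and \eqref{V} yield
\[
\frac{\cE(u)-S^p\|u\|_{p^*}^p}{S^n}\leq-\frac1{32nN^2}+O\Big(\frac1{nN^4}\Big)+O(\de\log n).
\]
With $N$ a large absolute constant, the right side is negative when $\de n\log n$ is below a small absolute constant. So \eqref{PS} fails for these $p$, and the proof of Theorem \ref{main} is complete.
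\end{proof}

\end{document}
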